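# D(−1)-quadruples in imaginary quadratic rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonciocat, Cipu and Mignotte proved that there is no D(−1)-quadruple in ℤ. We prove that there is none in the ring of integers of any imaginary quadratic field other than ℚ(i) and ℚ(√−2), and that ℤ[√−2] contains no D(−1)-quintuple. Over ℤ, we show that the six square conditions can be replaced by three weaker ones. The proofs use neither linear forms in logarithms nor computer calculations.

## 1. Introduction

A *D(−1)-m-tuple* in a commutative ring is a set of $m$ nonzero elements such that $ab-1$ is a square in the ring for any two distinct elements $a,b$ of the set.

**Previous results.** Dujella and Fuchs [5] proved that a D(−1)-quadruple of positive integers must contain 1. Bonciocat, Cipu and Mignotte [1] proved that no such quadruple exists, using linear forms in logarithms and extensive computation.

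For the ring of integers $\mathcal O_K$ of an imaginary quadratic field $K$, the best general bound we know of is Gupta's [8]: a D(−1)-m-tuple has $m\le 36$. Quadruples have been excluded only under restrictions on their elements. For example, Soldo [11] excluded those containing $\{1,b\}$, $b\in\{2,5,10,17\}$, in $\mathbb Z[\sqrt{-k}]$ for $k\notin\{1,4,9,16\}$. Further families are treated in [6, 9].

**New results.**

**Theorem 1.** *Let $K\ne\mathbb Q(i)$ be an imaginary quadratic field.*

*(a) If $K\neq\mathbb Q(\sqrt{-2})$, then $\mathcal O_K$ contains no D(−1)-quadruple.*

*(b) Any D(−1)-quadruple in $\mathbb Z[\sqrt{-2}]$ consists of two positive and two negative rational integers. In particular, $\mathbb Z[\sqrt{-2}]$ contains no D(−1)-quintuple.*

Part (a) contains the theorem of [1]. For these fields it lowers Gupta's bound from 36 to 3, which is sharp because of $\{1,2,5\}$. The field $\mathbb Q(i)$ must be excluded because of $\{1,2,5,-24\}$. We do not decide whether the quadruples described in (b) exist, so the existence question for $\mathbb Z[\sqrt{-2}]$ (see [7]) is reduced but not settled.

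**Theorem 2.** *There are no four distinct positive integers such that $(ab-1)(ac-1)(bc-1)$ is a square for every three of them $a,b,c$.*

These are only three conditions, since the product of the four expressions is always a square. They are weaker than the D(−1) conditions: the triple $\{1,3,17\}$ gives $2\cdot16\cdot50=40^2$. Kedlaya [10] studied the analogous condition with $+1$.

**Method.** A descent modulo $2c$, modelled on [5], produces a quadruple $\{1,b,c,d\}$ governed by three Pell equations. The main new ingredient is the multiplicative identity (13) between their solutions. A 2-adic analysis of this identity shows that the quadruple is rational and that a certain Pell coordinate is a perfect square. We also use the Markoff-type equation of [1], together with an argument modelled on Bowditch's treatment of complex Markoff triples [2].

We do not use the theorem of [1]. The only external result needed is the following.

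**Cohn's theorem** [3]. *Let $D>1$ be squarefree, and let $X_j+Y_j\sqrt D$ ($j\ge1$) be the powers of the fundamental solution of $X^2-DY^2=1$. If $X_j$ is a square, then $j\le2$.*

We treat two settings together.

- **(K)** Here $K\ne\mathbb Q(i)$ and $\mathcal O=\mathcal O_K\subset\mathbb C$. A quadruple is *exceptional* if $K=\mathbb Q(\sqrt{-2})$ and it consists of two positive and two negative integers. A *counterexample* is a non-exceptional D(−1)-quadruple in $\mathcal O$.
- **(Z)** A *counterexample* is a quadruple violating Theorem 2.

Congruences are taken in the ring of algebraic integers, and $\nu(j)$ is the exponent of 2 in the integer $j$.

## 2. Pell sequences

For $j\in\mathbb Z$ define $T_j,U_j\in\mathbb Z[w]$ by
$$(w+\sqrt{w^2+1})^j=T_j(w)+U_j(w)\sqrt{w^2+1}.$$
Both satisfy $X_{j+1}=2wX_j+X_{j-1}$. Moreover $T_j^2-(w^2+1)U_j^2=(-1)^j$, and
$$U_{2j}=2T_jU_j,\qquad T_{2j}=2T_j^2-(-1)^j=2(w^2+1)U_j^2+(-1)^j. \tag{1}$$

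**Lemma 3.** *(a) For $j\ge1$ there are $F,F'\in1+2\mathbb Z[w^2]$ such that $(T_j,U_j)=(wF,F')$ if $j$ is odd, and $(T_j,U_j)=(F,2^{\nu(j)}wF')$ if $j$ is even.*

*(b) Let $w$ lie in a field of odd characteristic. The $j$ with $U_j(w)=0$ form a subgroup of $\mathbb Z$. If $T_i(w)=T_j(w)=0$, then $\nu(i)=\nu(j)$.*

*Proof.* Part (a) follows by induction from the recurrence and $U_{2j}=2T_jU_j$.

For (b), $U_j(w)=0$ says that the $j$-th power of the unit $w+X$ modulo $X^2-w^2-1$ is a scalar. These $j$ form a subgroup $h\mathbb Z$. If $T_j(w)=0$, then $h\mid 2j$ and $h\nmid j$, so $\nu(j)=\nu(h)-1$. ∎

Let $a\neq c$ be nonzero elements of $\mathcal O$, or positive integers, with $s^2=ac-1\ne0$. A *solution for $\{a,c\}$ with value $d$* is a pair $(x,z)$ with
$$x^2=ad-1,\qquad z^2=cd-1.$$
In (K) we require $s,x,z,d\in\mathcal O$. In (Z) we require that $s,x,z$ are real and $d,\ sxz\in\mathbb Z$. Put
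$$x_j=T_j(s)x+aU_j(s)z,\qquad z_j=T_j(s)z+cU_j(s)x, \tag{2}$$
so that $z_j\sqrt a+x_j\sqrt c=(z\sqrt a+x\sqrt c)(s+\sqrt a\sqrt c)^j$. Then $x_{j\pm1}=\pm sx_j+az_j$ and $z_{j\pm1}=\pm sz_j+cx_j$. Induction gives
$$x_j^2=ad_j-(-1)^j,\qquad z_j^2=cd_j-(-1)^j,$$
where
$$d_{j\pm1}=(2ac-1)d_j\pm2sx_jz_j-(-1)^j(a+c),$$
$$sx_{j\pm1}z_{j\pm1}=(2ac-1)\,sx_jz_j\pm s^2(cx_j^2+az_j^2).$$
The $d_j$ of odd index are the auxiliary numbers of [4, Lemma 3].

The pairs $(x_j,z_j)$ with $j$ even are therefore solutions. They form the *class* of $(x,z)$. By (1),
$$x_{2j}\equiv(-1)^jx \pmod{2a},\qquad z_{2j}\equiv(-1)^jz\pmod{2c}. \tag{3}$$
In (Z), if $xz\ne0$, then (2) also gives $x_{2j}\in\mathbb Qx$ and $z_{2j}\in\mathbb Qz$.

Write $A=|a|$ and $C=|c|$. The two numbers $z_j\sqrt a\pm x_j\sqrt c$ have product $\pm(c-a)$. The parallelogram law gives real numbers $\theta,L$ with
$$h_j:=\frac{A|z_j|^2+C|x_j|^2}{|c-a|}=\cosh(\theta+jL),\qquad \cosh L=|s|^2+AC\ge2 .$$
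Hence there are an even index $j$ and an adjacent odd index $j'$ such that
$$h_j=\cosh\alpha,\qquad h_{j'}=\cosh\beta,\qquad \alpha,\beta\ge0,\qquad \alpha+\beta=|L|. \tag{4}$$
We call this solution $(x_j,z_j)$ *reduced*. It satisfies
$$A|z_j|^2+C|x_j|^2\le|c-a|\,(AC+|s|^2). \tag{5}$$

## 3. The descent

**Proposition 4.** *If a counterexample exists, then there is one of the form $\{1,b,c,d\}$, with $b,c$ not both units, having the following property. There are square roots $r,s,t,x,y,z$ of*
$$b-1,\quad c-1,\quad bc-1,\quad d-1,\quad bd-1,\quad cd-1,$$
*integers $l,m,n\ge1$, and signs $\varepsilon_1,\varepsilon_2$ such that*
$$x=\pm rU_{2l}(r)=\pm sU_{2m}(s), \tag{6}$$
$$y=\varepsilon_1(-1)^l\,rT_{2l}(r),\qquad z=\varepsilon_2(-1)^m\,sT_{2m}(s), \tag{7}$$
$$(-1)^ny=rT_{2n}(t)+bsU_{2n}(t),\qquad (-1)^nz=sT_{2n}(t)+crU_{2n}(t). \tag{8}$$

By (2), it suffices to arrange that the classes of $(x,y)$, $(x,z)$ and $(y,z)$, for the pairs $\{1,b\}$, $\{1,c\}$ and $\{b,c\}$, each contain a solution with value 1. The indices are nonzero because $d\ne1$, and we may replace $t$ by $-t$ to make $n$ positive.

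### 3.1. Proof in setting (Z)

Take a counterexample $a<b<c<d$ with $d$ minimal. Let $x,y,z$ be the positive square roots of $ad-1$, $bd-1$, $cd-1$.

By (5), a reduced solution $(x',z')$ in the class of $(x,z)$ has value $1\le d'\le c-a+1/c$. Thus $d'<c$ and $0<|z'|<c$. The same holds for a reduced solution $(y'',z'')$ in the class of $(y,z)$.

By (3), one of the numbers $(z'\pm z'')/(2c)$ is an algebraic integer. Its square is rational and less than 1, so it vanishes. Hence both classes contain the value $d'$.

The products belonging to $(a,b,c)$, $(a,c,d')$ and $(b,c,d')$ are squares. Multiplying them shows that the product belonging to $(a,b,d')$ is a square. By minimality $d'\in\{a,b\}$. Then $d'^2-1$ is a square, so $d'=a=1$.

Finally, (3) gives $y\equiv\pm\sqrt{b-1}\pmod{2b}$, and $\sqrt{b-1}\in\mathbb Qy$. A reduced solution in the class of $(x,y)$ for $\{1,b\}$ has second coordinate of modulus less than $b$. The same argument shows that this coordinate is $\pm\sqrt{b-1}$. ∎

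### 3.2. Small elements

For the rest of Section 3 we work in (K). Put $\omega=(-1+\sqrt{-3})/2$ and $\tau=(1+\sqrt{-7})/2$. We use four elementary facts.

**(F1)** The number $-1$ is not a square in $K$. A unit $u\ne\pm1$ exists only in $\mathbb Z[\omega]$, and then $u^2-1$ is an associate of $\sqrt{-3}$. Elements of norm 2 exist only for $K=\mathbb Q(\sqrt{-2})$ and $K=\mathbb Q(\sqrt{-7})$.

**(F2)** If $a^2-1=w^2$, then $a=\pm1$. Indeed, $a$ is the real part of the unit $a+w$.

**(F3)** We have $|w^2+1|^2=(|w|^2-1)^2+(w+\bar w)^2$. So, up to sign and conjugation of $w$, the cases with $|w^2+1|\le2$ are:

| $w$ | $0$ | $1$ | $\omega$ | $\sqrt{-2}$ | $\tau$ | $\sqrt{-3}$ |
|---|---|---|---|---|---|---|
| $w^2+1$ | $1$ | $2$ | $-\omega$ | $-1$ | $-\bar\tau$ | $-2$ |

**(F4)** Let $a$ divide some $w^2+1$. Then no prime ideal of norm 3, 7 or 19 divides $a$, so $|a|^2\ne3$. In $\mathbb Z[\omega]$ we also have $4\nmid a$, so there $|a|^2\in\{1,4,13\}$ or $|a|\ge5$.

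### 3.3. Two lemmas

Call a class for $\{a,c\}$ *regular* if $d_j=0$ for some odd $j$. Then $x_j,z_j\in\{\pm1\}$. Consequently, up to sign, both $c+s$ and $c-s$ occur as second coordinates in the class.

**Lemma 5.** *Let $A\le C$ and $C\ge2$. Let $(x,z)$ be a reduced solution, with value $d$, in a non-regular class. Then $|z|<C$ and $|d|<C$. If $\mathcal O=\mathbb Z[\omega]$ and $C>2$, then also*
$$|z|+\sqrt{C^2+1}<\sqrt3\,C .$$

*Proof.* Let $(u,w)=(x_{j'},z_{j'})$ be as in (4). Then $u^2=ae+1$ and $w^2=ce+1$ with $e\ne0$. We first bound $\cosh\beta$ from below.

Since $c$ is not a unit, (F1) and (F4) give $|w|^2\ge2$.

Suppose $u=0$. Then $a$ is a unit and $c=a(1-w^2)$, so $s^2+(aw)^2=a^2-1$. If $a^2=1$, this makes $-1$ a square. Otherwise $a^2-1$ has valuation 1 at $\sqrt{-3}$, where sums of two squares have even valuation. So $u\ne0$.

If $|u|^2\ge2$, then $\cosh\beta\ge\min(|u|^2,|w|^2)\ge2$.

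If $|u|=1$, then $\mathcal O=\mathbb Z[\omega]$, $A=1$, and $e$ is an associate of $\sqrt{-3}$. Hence $|w|^2\ge\sqrt3C-1$ and $|w|^2\ne3$. This gives $|w|^2\ge4$ when $C=2$, and $|w|^2\ge7$ when $C\ge\sqrt{13}$. In the latter case $C\le(|w|^2+1)/\sqrt3\le|w|^2-2$. So in both cases $|w|^2\ge C+2$, and again $\cosh\beta\ge2$.

Thus $\exp(-\beta)\le\kappa$ with $\kappa=0.268$. If $\mathcal O$ has no element of norm 2, and either $A>1$ or $\mathcal O\ne\mathbb Z[\omega]$, then $\cosh\beta\ge3$ and we may take $\kappa=0.172$.

By (4), $\exp\alpha\le G:=\kappa(4AC+2)$. Also $G\ge10\kappa$. Therefore
$$4A|z|^2\le|c-a|\,(2\cosh\alpha+2)\le(A+C)(G+2+G^{-1})<(A+C)(4\kappa AC+3).$$
Equivalently,
$$\frac{|z|^2}{C^2}<g(A):=\kappa\Big(1+\frac AC\Big)+\frac34\Big(\frac1{C^2}+\frac1{AC}\Big).$$
The function $g$ is convex, with
$$g(1)=\kappa+\frac{\kappa+3/4}{C}+\frac3{4C^2},\qquad g(C)=2\kappa+\frac3{2C^2}.$$
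Both values are less than $0.97$, so $|z|^2\le C^2-1$.

It follows that $|d|=|z^2+1|/C\le C$. Equality requires $z^2=C^2-1$, so that $z\in\mathbb Z$ and either $C^2=5$ or $C^2\ge10$. If $C^2\ge10$, then $g<0.69$. If $C^2=5$, then $K$ is none of $\mathbb Q(\sqrt{-2})$, $\mathbb Q(\sqrt{-3})$, $\mathbb Q(\sqrt{-7})$, so $\kappa=0.172$ is allowed and $g<0.74$. Both bounds contradict $z^2=C^2-1$. Hence $|d|<C$.

Now let $\mathcal O=\mathbb Z[\omega]$ and $C\ge\sqrt{13}$. By (F4) there are three cases.

- If $A\ge2$, take $\kappa=0.172$. Then $g(A)\le\max(g(2),g(C))<0.46$, and $\sqrt{0.46}+\sqrt{14/13}<\sqrt3$.
- If $A=1$ and $C\ge5$, then $g(1)\le0.5016$, and $\sqrt{0.5016}+\sqrt{26/25}<\sqrt3$.
- Let $A=1$ and $C^2=13$, so that $|s|^2\le4$. If $|z|^2\ge7$, then $x\neq0$ and $\cosh\alpha\ge(7+C)/(1+C)>2.3$. This gives $\cosh(\alpha+\beta)>8>4+\sqrt{13}$, contrary to (4). So $|z|^2\le4$, and $2+\sqrt{14}<\sqrt{39}$. ∎

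**Lemma 6.** *Let $b=r^2+1\ne1$, and let $(x,y)$ be a solution for $\{1,b\}$ with $y\equiv\pm r\pmod{2b}$. If $b=-2$, assume also that $4\mid x$. Then the class of $(x,y)$ contains the value 1.*

*Proof.* Let $(x',y')$ be a reduced solution in the class. By (3), $y'\equiv\pm r\pmod{2b}$.

Suppose $|b|>2$. If the class were regular, then $b+r\equiv\pm r\pmod{2b}$. This forces $b\mid2r$, hence $b\mid2$, which is impossible. So $|y'|<|b|$ by Lemma 5. Since also $|r|<|b|$, we get $y'=\pm r$.

Suppose $|b|\le2$. The congruence and $y'^2-r^2=bx'^2$ give $x'=2k$ with $k\in\mathcal O$. Assume $k\ne0$. From (5) and $|y'|^2\ge4|b||k|^2-|r|^2$ we obtain
$$8|b||k|^2\le|r|^2\,(|b|+|r|^2+1).$$
By (F3), $k$ is a unit and $b\in\{-1,-2\}$.

If $b=-1$, then $K=\mathbb Q(\sqrt{-2})$ and $y'^2=-6$, which is impossible.

If $b=-2$, then $\mathcal O=\mathbb Z[\omega]$. We have $k\ne\pm1$, because $-11$ is not a square. Thus $k\not\equiv0,1\pmod2$. Within the class $x_{j+2}=(2r^2+1)x_j+2ry_j$, with $r\equiv y_j\equiv1\pmod 2$. So each step changes $x_j/2$ by 1 modulo 2, and $x_j/2$ is never divisible by 2. This contradicts $4\mid x$.

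Hence $x'=0$. ∎

### 3.4. Proof of Proposition 4 in setting (K)

Take a counterexample with minimal sum of norms, labelled so that $|a|,|b|\le|c|\le|d|$. Let $s,t,x,y,z$ be square roots of $ac-1$, $bc-1$, $ad-1$, $bd-1$, $cd-1$.

*Claim.* After relabelling and possibly negating all four elements, $a=1$, the elements $b,c$ are not both units, and the class of $(y,z)$ for $\{b,c\}$ contains the value 1.

**Case $C<2$.** By (F4), $a,b,c$ have norm at most 2. So $ab,ac,bc$ are three distinct values from (F3), and the value 1 can occur only in $\mathbb Z[\omega]$. Hence, up to sign, $\{a,b,c\}$ is $\{1,-\omega,-\omega^2\}$ or $\{1,-\tau,-\bar\tau\}$.

For $(b,c)=(-\omega,-\omega^2)$, the product $(bz-y)(bz+y)=1-\omega^2$ has norm 3. So $|y|^2+|z|^2=2$, and $y,z$ are units. Then $bd$ and $cd=\omega bd$ both lie in $\{2,-\omega,-\omega^2\}$. This forces $d=1$, a contradiction.

For $(b,c)=(-\tau,-\bar\tau)$, inequality (5) shows that a reduced solution $(y',z')$, with value $d'$, satisfies $|y'|^2+|z'|^2\le5$. By symmetry assume $|y'|^2\le2$. Then $bd'\in\{1,2,-\tau,-\bar\tau\}$, so $d'\in\{1,c\}$. By (F2), $d'=1$.

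**Case $C\ge2$.** We show that the classes of $(x,z)$ and $(y,z)$ share a value $d'$ with $|d'|<C$. By (3), all second coordinates in both classes are congruent to $\pm z$ modulo $2c$.

*Neither class is regular.* By Lemma 5, both reduced second coordinates have modulus less than $C$. So they agree up to sign, and their common value satisfies $|d'|<C$.

*Both classes are regular.* For a suitable sign of $t$ we have $s\equiv t\pmod{2c}$. Since $s^2\ne t^2$,
$$|s|^2+|t|^2=2\Big|\frac{s-t}2\Big|^2+2\Big|\frac{s+t}2\Big|^2\ge2C^2+2.$$
But $|ac-1|\le C^2+1$, with equality only if $ac=-C^2$, and likewise for $bc$. So $a=b$, a contradiction.

*Exactly one class is regular,* say the one for $\{a,c\}$. Let $z'$ be the reduced second coordinate of the other class. Then $\pm z'=s+\xi c$ with $\xi\equiv1\pmod2$ and $|\xi|<1+\sqrt5/2$. Thus $\xi=\pm1$, or $\mathcal O=\mathbb Z[\omega]$ and $\xi=\pm\sqrt{-3}$.

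If $\xi=\pm1$, then $z'$ occurs up to sign in the regular class, and Lemma 5 gives what we want.

If $\xi=\pm\sqrt{-3}$, the last assertion of Lemma 5 forces $C=2$. Then $a,b$ are units by (F4), and $|z'|,|s|\le\sqrt3$. Since $|\xi c|=2\sqrt3$, we must have $s=-\xi c/2$. By (F3), $ac=-2$, so $c=\pm2$ and $a=\mp1$. Also $bc=\pm2$, so $ab=-1$. This contradicts (F3).

So the shared value $d'$ exists. Suppose $d'\notin\{a,b\}$. Then $\{a,b,c,d'\}$ is a smaller D(−1)-quadruple, and hence is exceptional. We may assume $d'>0$ and $a<0$. Let $(x',z')$ be the solution with value $d'$ in the class of $(x,z)$. Then $x'^2<0$ and $(sx'z')^2\ge0$, so $sx'z'\in\mathbb Z$. By (2), $x\in\mathbb Qx'$. Hence $ad-1$ is a nonpositive rational number. As $d\ne a$, it follows that $d$ is a positive integer. So the original quadruple is exceptional, a contradiction.

Thus we may assume $d'=a$. Then $a=\pm1$ by (F2), and the Claim follows.

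Now let $(r,s)$ be the solution with value 1 in the class of $(y,z)$. By (3), $y\equiv\pm r\pmod{2b}$ and $z\equiv\pm s\pmod{2c}$. Lemma 6 finishes the proof unless $b$ or $c$ equals $-2$.

Suppose $b=-2$; the other case is symmetric. Then $\mathcal O=\mathbb Z[\omega]$, and Lemma 6 for $\{1,c\}$ gives $x=\pm sU_{2m}(s)$, a multiple of $2s^2$. From $t^2=-2s^2-3$ we get $t\equiv1\pmod2$. So $t^2\equiv1\pmod4$, and $2\mid s^2$. Therefore $4\mid x$, and Lemma 6 applies to $\{1,b\}$ as well. ∎

## 4. A Markoff-type lemma

From now on we use the data of Proposition 4, in either setting. Note that $rstx\ne0$ and
$$t^2=r^2+s^2+r^2s^2. \tag{9}$$
Fix a valuation $v$ on $\overline{\mathbb Q}$ with $v(2)=1$.

**Lemma 7.** *We have $v(r/s-1)\le0$.*

*Proof.* Suppose $v(r/s-1)>0$. As in [1], put $f=t-rs$. Then
$$r^2+s^2-f^2=2rsf. \tag{10}$$

In (K), we first show that 2 ramifies. Put $q=r/s$. By (9),
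$$(q+1+r)^2-(t/s)^2=2(q+r+qr),$$
which has valuation 1. The two factors of the left side are $v$-integral and differ by $2t/s$. This is impossible if $v$ takes only integer values on $K^\times$. So $\mathcal O=\mathbb Z[\sqrt{-k}]$ with $k\ge2$.

Consider the three involutions
$$r\mapsto2sf-r,\qquad s\mapsto2rf-s,\qquad f\mapsto-2rs-f.$$
They preserve (10) and the condition $v(r/s-1)>0$. In (Z) they also preserve the conditions that $r,s,f$ are real and $r^2,s^2,f^2,rsf\in\mathbb Z$.

Throughout the orbit $rs\ne0$. Also $f\ne0$, since otherwise $(r/s)^2=-1$. Dividing (10) by $s^2$ shows that $v(f)>v(s)$.

Pass to a triple in the orbit with $|r|^2+|s|^2+|f|^2$ minimal, and put
$$p_1=\frac r{2sf},\qquad p_2=\frac s{2rf},\qquad p_3=-\frac f{2rs},\qquad \rho_i=\operatorname{Re}p_i .$$
Then $p_1+p_2+p_3=1$. Minimality says $|p_i|\le|1-p_i|$, that is, $\rho_i\le1/2$. So every $\rho_i$ is nonnegative, and at most one vanishes. Consequently none of
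$$p_1p_2=\frac1{4f^2},\qquad p_1p_3=-\frac1{4s^2},\qquad p_2p_3=-\frac1{4r^2}$$
is a negative real number. Thus $r,s$ are not real, and $f$ is not purely imaginary. In (Z) this is already a contradiction.

In (K), the largest $\rho_i$ lies in $[1/3,1/2]$, so the product of the two largest is at least $1/9$. Hence one of $r,s,f$ has norm at most $9/4$, and so equals $\pm1$ or $\pm\sqrt{-2}$. Since $v(f)>0$, the only possibility is that $r$ or $s$ is $\pm\sqrt{-2}$. Say it is $r$.

Then $v(s)=1/2$ and $v(f)\ge1$. So $|s|\ge\sqrt2$, $|f|\ge2$ and $|p_1|\le1/4$. On the other hand, $\rho_2\rho_3\le1/8$ and $(\frac12-\rho_2)(\frac12-\rho_3)\ge0$ give $\rho_2+\rho_3\le3/4$. Hence $|p_1|=1/4$, so $s=\pm\sqrt{-2}$ and $f=\pm2$.

The involutions preserve the conditions $r,s\in\mathbb Z\sqrt{-2}$ and $f\in\mathbb Z$. So the original $b,c$ are negative integers. By (6), $x\in\mathbb Z$, so $d$ is a positive integer. The quadruple is then exceptional, a contradiction. ∎

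## 5. Proof of Theorems 1 and 2

We derive a contradiction from Proposition 4. Put
$$R=r^2,\qquad S=s^2,\qquad Q=R/S,\qquad T=T_n(t),\qquad U=U_n(t),$$
and write $\varphi_j(w)=U_j(w)/T_j(w)$.

### Step 1. The identity

By (1) and (8),
$$\begin{aligned}
y-r&=2(-1)^n\,bU\,(sT+crU),& z+s&=2(-1)^n\,T\,(sT+crU),\\
y+r&=2(-1)^n\,T\,(rT+bsU),& z-s&=2(-1)^n\,cU\,(rT+bsU).
\end{aligned} \tag{11}$$
All four quantities are nonzero, because $y^2-r^2=bx^2$ and $z^2-s^2=cx^2$. Using (1) and (7), we obtain
$$bc\,\varphi_n(t)^2=\frac{y-r}{y+r}\cdot\frac{z-s}{z+s}=\big(b\,\varphi_l(r)^2\big)^{\varepsilon_1}\big(c\,\varphi_m(s)^2\big)^{\varepsilon_2}. \tag{12}$$
Step 2 shows that $\varepsilon_1=\varepsilon_2=1$. Then (12) becomes
$$\boxed{\ \varphi_n(t)=\pm\,\varphi_l(r)\,\varphi_m(s).\ } \tag{13}$$

### Step 2. The signs

Call a rational function *odd* if it is a quotient of integer polynomials that are congruent, coefficientwise, to the constant 1 modulo 2. The letters $E,E_1,E_2$ denote odd functions of $Q$ and $S$. Note that $R=QS$ and $t^2=S(1+Q+QS)$.

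Lemma 3(a) and (6) give
$$Q=2^{\nu(m)-\nu(l)}E_1. \tag{14}$$
Here $E_1$ is in fact an odd function of the algebraic integers $R,S$, so $v(E_1-1)\ge1$. By Lemma 7, $\nu(l)\ne\nu(m)$. Hence
$$\nu(m)-\nu(l)=2v(r)-2v(s)\ne0,\qquad v(t)=\min(v(r),v(s)). \tag{15}$$
For a nonzero algebraic integer $w$, Lemma 3(a) also gives
$$v(\varphi_j(w))=\begin{cases}-v(w)&\text{if $j$ is odd},\\ \nu(j)+v(w)&\text{if $j$ is even}.\end{cases} \tag{16}$$

Suppose $\varepsilon_1=-1$. Comparing (7) and (8) modulo $2b$ gives $b\mid r$, so $b$ is a unit. Thus we are in (K). Since $c$ is not a unit, $\varepsilon_2=1$. By (F3), either $v(r)=0$ or $r=\pm\sqrt{-2}$. By (12),
$$v(\varphi_n(t))=v(\varphi_m(s))-v(\varphi_l(r)).$$

If $v(s)<v(r)$, then $v(s)=v(t)=0$ and $v(r)=1/2$. Exactly one of the three terms is then a non-integer, which is absurd.

If $v(s)>v(r)$, then $l$ is even, and (15) and (16) give
$$-v(r)\le v(\varphi_n(t))\le v(r)-v(s).$$
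So $r=\pm\sqrt{-2}$ and $v(s)=1$. Then $(t/r)^2=1+s^2/2\equiv3\pmod4$, which is impossible in $\mathbb Z[\sqrt{-2}]$.

Hence $\varepsilon_1=1$, and by symmetry $\varepsilon_2=1$. This proves (13).

### Step 3. The indices, and rationality

The data are symmetric in $b$ and $c$, so we may assume $v(r)>v(s)$. Then $i:=\nu(m)-\nu(l)\ge1$, and $m$ is even. By (13), (15) and (16),
$$v(\varphi_n(t))\ge-v(r)+\nu(m)+v(s)\ge v(r)-v(s)>0 .$$
Hence $n$ is even.

Put $\epsilon=(-1)^l$. Squaring (13) and applying Lemma 3(a) gives
$$R=4^{g}(1+Q+QS)^{\epsilon}E,\qquad g=\epsilon\,\big(\nu(n)-\nu(l)-\nu(m)\big). \tag{17}$$
Since $v(Q)>0$, we have $g=v(r)>0$. Together with (15), this gives
$$\begin{aligned}
l\text{ even}:&\quad \nu(l)<\nu(m)<\nu(n),\qquad \nu(n)\ge4;\\
l\text{ odd}:&\quad \nu(l)<\nu(n)<\nu(m),\qquad v(r)=\nu(n)+2v(s).
\end{aligned} \tag{18}$$

We claim that $R,S\in\mathbb Z$. This needs proof only in (K). By (14) and (17), the pair $(Q,S)$ satisfies
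$$Q=2^iE_1(Q,S),\qquad S=2^k(1+Q+QS)^\epsilon E_2(Q,S), \tag{19}$$
where $k=2g-i=v(S)\ge0$. The complex conjugate pair $(\bar Q,\bar S)$ satisfies the same equations. We have $v(\bar S)\ge0$, and conjugating (14) gives $v(\bar Q)=i>0$.

Suppose $\delta=\min\big(v(Q-\bar Q),v(S-\bar S)\big)$ is finite. Every odd function satisfies
$$v\big(E(Q,S)-E(\bar Q,\bar S)\big)\ge\delta+1.$$
So the first equation of (19) gives $v(Q-\bar Q)>\delta$. Consequently
$$(Q+QS)-(\bar Q+\bar Q\bar S)=(Q-\bar Q)(1+S)+\bar Q(S-\bar S)$$
has valuation greater than $\delta$. The second equation of (19) now gives $v(S-\bar S)>\delta$. This contradicts the definition of $\delta$.

Thus $R$, $S$ and $t^2$ are rational integers. None of them is $0$ or $-1$. Since $n$ is even, $T$ is an odd rational integer.

### Step 4. The integer $|T|$ is a square prime to $RS$

For an odd prime $p$, let $v_p$ be a valuation on $\overline{\mathbb Q}$ with $v_p(p)=1$. Put $\lambda=v_p(\varphi_l(r))$ and $\mu=v_p(\varphi_m(s))$. Since $T_j(w)$ and $U_j(w)$ are coprime, (6) and (13) give
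$$v_p(r)+|\lambda|=v_p(s)+|\mu|,\qquad v_p(U/T)=\lambda+\mu. \tag{20}$$

Let $p\mid T$, so that $\lambda+\mu=-v_p(T)<0$.

If $p$ divides both $R$ and $S$, then $p\mid t^2$. Then $T\equiv T_n(0)=1\pmod p$, which is impossible.

Suppose $p\mid R$ and $p\nmid S$. Then $|\mu|>|\lambda|$, so $\mu<0$ and $T_m(s)$ vanishes in the residue field. By (9), $t=\pm s$ in that field, so $T_n(s)$ vanishes there too. Lemma 3(b) gives $\nu(n)=\nu(m)$, contrary to (18).

In the same way, $p\mid S$ and $p\nmid R$ would give $\nu(n)=\nu(l)$, again contrary to (18).

So $p\nmid RS$, and (20) gives $\lambda=\mu$. This number is an integer because $\varphi_l(r)\in\mathbb Qr$. Hence $v_p(T)=-2\lambda$ is even, which proves the assertion.

Put $N=|2t^2+1|\ge3$. Then $|T|$ is the rational part of $(N+\sqrt{N^2-1})^{n/2}$. Cohn's theorem, applied to the squarefree part of $N^2-1$, gives $n/2\le2$. In view of (18),
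$$n\in\{2,4\},\qquad l\text{ is odd}.$$

### Step 5. The cases $n=2$ and $n=4$

Since $l$ is odd and $m,n$ are even, comparing (7) with the first line of (11) gives
$$U(sT+crU)=-r\,U_l(r)^2,\qquad T(sT+crU)=s\,T_m(s)^2. \tag{21}$$
Therefore
$$\frac UT=-\frac rs\cdot\frac{U_l(r)^2}{T_m(s)^2}. \tag{22}$$
Here $U_l(r)$ and $T_m(s)$ are rational integers, and $U$ equals $2t$ or $4t(2t^2+1)$.

**A lower bound for $R$.** Let $p$ be an odd prime dividing $S$, and suppose $p\nmid R$. Then $|\lambda|>|\mu|$. As $p\nmid T$, (20) gives $\lambda>0$ and $v_p(U)>0$. In the residue field $t=\pm r$, so $U_l(r)=U_n(r)=0$ there. Since $\gcd(l,n)=1$ and $U_1=1$, this contradicts Lemma 3(b).

So $p\mid R$, and hence $p\mid t^2$. Then $U_l(r)$, $T_m(s)$ and $T$ are all congruent to 1 modulo $p$. By (22), $v_p(r)-v_p(s)=v_p(t)>0$. Equation (9) now gives $v_p(t)=v_p(s)$, so $v_p(r)=2v_p(s)$.

For an odd prime $p$ dividing $R$ but not $S$, we have $v_p(t)=0$, and (22) shows that $v_p(r)\in\mathbb Z$.

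Combining these facts with (18), we get $R=\pm S^2Y^2$ for a positive integer $Y$ with $\nu(Y)=\nu(n)$. The sign is $+$, because $R>0$ in (Z) and $-1$ is not a square in (K). So $r\in\mathbb Z$, and (22) gives $t/s\in\mathbb Q$. By (9),
$$(t/s)^2-\big((2S+1)^2-1\big)(Y/2)^2=1 .$$
Thus $t/s\in\mathbb Z$. The positive solutions of this Pell equation have $Y/2=1$ or $Y/2\ge2|2S+1|$. For $n=4$ the second alternative holds. So, for both values of $n$,
$$R\ge4S^2,\qquad R\ge|S|^n. \tag{23}$$

**The contradiction.** Put $H=sU/r$. By (22), $H$ is rational and $HT<0$. We have $bcU^2=T^2-1$, and hence
$$(bH)^2=\gamma^2(T^2-1),\qquad\text{where }\ \gamma=\sqrt{\frac{1+1/R}{1+1/S}} .$$
The first equation of (21) becomes
$$b\,U_l(r)^2=\gamma\,|T|\sqrt{T^2-1}-(T^2-1). \tag{24}$$

If $S>0$, then $\gamma<1$ by (23). The right side of (24) is then less than 1, which is impossible.

If $S<0$, then $S\le-2$ and $R\ge16$, so $1+\frac1{2|S|}<\gamma<\frac32$. As $|T|\ge3$, equation (24) gives
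$$\frac{T^2-1}{2|S|}<b\,U_l(r)^2<T^2-1 .$$
Now $T^2-1=b|c||U|^2$ and $|S|/2\le|c|<|S|$. Hence
$$\tfrac14|U|^2<U_l(r)^2<|S|\,|U|^2. \tag{25}$$
We also have $R+2\le|t^2|\le|S|R$, and
$$U_1(r)=1,\qquad U_3(r)=4R+1,\qquad U_5(r)=16R^2+12R+1 .$$
For $n=2$ and $n=4$, these formulas and (23) yield
$$\tfrac12|U|>U_{n-1}(r),\qquad |S|\,|U|^2\le|S|\,(4|S|R)^{n-1}\le(4R)^n<U_{n+1}(r)^2 .$$
So (25) implies $U_{n-1}(r)<U_l(r)<U_{n+1}(r)$. But $l$ is odd, and the sequence $U_1(r),U_3(r),U_5(r),\dots$ is increasing. This is a contradiction.

Hence no counterexample exists in either setting. This proves Theorem 2, Theorem 1(a) and the first assertion of Theorem 1(b).

Finally, a D(−1)-quintuple in $\mathbb Z[\sqrt{-2}]$ would consist of rational integers, three of which have the same sign. It would therefore contain a non-exceptional quadruple, which is impossible. ∎

## References

[1] N. C. Bonciocat, M. Cipu, M. Mignotte, *There is no Diophantine D(−1)-quadruple*, J. London Math. Soc. (2) 105 (2022), 63–99.

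[2] B. H. Bowditch, *Markoff triples and quasifuchsian groups*, Proc. London Math. Soc. (3) 77 (1998), 697–736.

[3] J. H. E. Cohn, *The Diophantine equation x⁴ − Dy² = 1, II*, Acta Arith. 78 (1997), 401–403.

[4] A. Dujella, *On the size of Diophantine m-tuples*, Math. Proc. Cambridge Philos. Soc. 132 (2002), 23–33.

[5] A. Dujella, C. Fuchs, *Complete solution of a problem of Diophantus and Euler*, J. London Math. Soc. (2) 71 (2005), 33–52.

[6] A. Dujella, M. Jukić Bokun, I. Soldo, *A Pellian equation with primes and applications to D(−1)-quadruples*, arXiv:1706.01959.

[7] A. Dujella, I. Soldo, *Infinite families of Diophantine quadruples in ℤ[√−2] in the remaining exceptional congruence classes*, arXiv:2607.07838.

[8] S. Gupta, *Certain Diophantine tuples in imaginary quadratic fields*, arXiv:2003.03298.

[9] M. Jukić Bokun, I. Soldo, *Extensions of D(−1)-pairs in some imaginary quadratic fields*, New York J. Math. 30 (2024), 745–755.

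[10] K. S. Kedlaya, *When is (xy+1)(yz+1)(zx+1) a square?*, Math. Mag. 71 (1998), 61–63.

[11] I. Soldo, *On the extensibility of D(−1)-triples {1, b, c} in the ring ℤ[√−t], t > 0*, Studia Sci. Math. Hungar. 50 (2013), 296–330.
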